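\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sh}{\operatorname{Sh}}
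\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Torus Actions of Complexity One on Cosphere Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy types of the closed $n$-manifolds $Q$ whose cosphere bundle admits an effective contact action of $\T^{n-1}$. There is no restriction on the parity of $n$ or on $\pi_1(Q)$. Every such $Q$ has a finite cover homeomorphic to $\T^n$, $S^2\times\T^{n-2}$, $S^3\times\T^{n-3}$, $S^4$, $\CP^2$ or $S^5$. We also show that the largest dimension of a torus of contactomorphisms of the cosphere bundle of $S^n$ is $\lfloor (n+3)/2\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a closed, connected manifold of dimension $n\geq 2$, and let $\alpha$ be the Liouville form on $T^*Q\smallsetminus Q$. An action of a torus $\T^k$ on $T^*Q\smallsetminus Q$ is {\bf homogeneous} if it preserves $\alpha$, that is, if it is symplectic and commutes with dilations. Such an action is the same thing as an action by contactomorphisms on the cosphere bundle $S(T^*Q)$. If it is effective, then $k\leq n$, and $n-k$ is its {\bf complexity}. A geodesic flow is {\bf toric integrable} if it commutes with a homogeneous action of complexity zero.

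Actions of complexity one are more plentiful, and there are two evident sources. One can lift an action of $\T^{n-1}$ on $Q$. One can also combine a periodic geodesic flow with an isometric action of $\T^{n-2}$, as on $S^4$, $\CP^2$ and $S^5$. We show that these two constructions account for every homotopy type that occurs.

Toric integrable geodesic flows were introduced by Toth and Zelditch \cite{tz}. Lerman and Shirokova \cite{ls} showed that on a torus they come from flat metrics. Lerman \cite{le} classified contact toric manifolds and asked whether tori, $S^2$, $\RP^2$ and three-dimensional lens spaces are the only manifolds carrying such flows. After Lee's work in dimension three \cite{lee}, Lee and Tolman \cite[Theorem 1]{lt} proved the following: if the geodesic flow is toric integrable, and $n\neq3$ is odd or $\pi_1(Q)$ is infinite, then $S(T^*Q)$ is equivariantly contactomorphic to $S(T^*\T^n)$. They noted that their cohomological method cannot decide the case of $S^2\times S^2$. In a related direction, Frauenfelder, Labrousse and Schlenk \cite{fls} (see also \cite{da}) proved that if $S(T^*Q)$ admits a positive loop of contactomorphisms, then the universal cover $\tQ$ is compact and its cohomology ring is generated by one element.

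In complexity one, Lerman's classification is unavailable, the moment map may vanish, and the torus need not contain a positive loop. We work instead with the sheaf quantization of Guillermou, Kashiwara and Schapira \cite{gks}. It yields a restriction on the isotropy weights, valid in every complexity, and a bound on the homology of the loop space of $Q$.

Below, $S^2\widetilde\times S^1$ is the nonorientable $S^2$-bundle over $S^1$, and spheres count as lens spaces.

\begin{maintheorem}\label{main}
Let $Q$ be a closed, connected manifold of dimension $n\geq2$. If $\T^{n-1}$ acts effectively on $S(T^*Q)$ by contactomorphisms, then $Q$ is homotopy equivalent to one of the following $n$-manifolds:
\begin{itemize}
\item[(i)] a closed flat manifold with first Betti number at least $n-1$;
\item[(ii)] the product of a torus (possibly a point) with $S^2$, $\RP^2$, $S^2\widetilde\times S^1$, or a three-dimensional lens space;
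\item[(iii)] a three-dimensional spherical space form, $S^4$, $\RP^4$, $\CP^2$, or a five-dimensional lens space.
\end{itemize}
Conversely, each manifold listed has a metric whose geodesic flow commutes with an effective homogeneous action of $\T^{n-1}$.
\end{maintheorem}

\begin{proof}
Let $m$ be the Maslov homomorphism of the action, defined in Section~\ref{actions}. If $\pi_1(Q)$ is infinite, then $m=0$ by Proposition~\ref{loops}. Propositions~\ref{cover} and~\ref{products} then place $Q$ in (i) or (ii).

Suppose that $\pi_1(Q)$ is finite. For $n\leq3$ the claim follows from the classification of surfaces and the elliptization theorem \cite{mt}. For $n\geq4$, Proposition~\ref{cover}, applied to $\tQ$, shows that $m\neq0$. By Proposition~\ref{loops}, the cohomology of $\tQ$ over every field is generated by one element. Theorem~\ref{rank}(a) below gives $n\leq5$, and Proposition~\ref{low} places $Q$ in (iii).

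For the converse, the standard metrics in (i) and (ii) admit an isometric action of $\T^{n-1}$. Those in (iii) have a periodic geodesic flow and an isometric action of $\T^{n-2}$. The geodesic flow is independent of the lifted action, since its Hamiltonian is not linear on the fibers. Dividing by a finite kernel makes the combined action effective.
\end{proof}

Our second theorem applies to tori of any dimension.

\begin{maintheorem}\label{rank}
Let $Q$ be a closed, connected manifold of dimension $n\geq2$, and let $\T^k$ act effectively on $S(T^*Q)$ by contactomorphisms.
\begin{itemize}
\item[(a)] If $\tQ$ is compact and the ring $H^*(\tQ;\Q)$ is generated by one element, then $k\leq\lfloor (n+3)/2\rfloor$. This bound is attained for spheres and complex projective spaces.
\item[(b)] Otherwise, every stabilizer has dimension at most $\min\{n-k,(n-1)/2\}$.
\end{itemize}
\end{maintheorem}

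\begin{proof}
In case (b), Proposition~\ref{loops} gives $m=0$, so Proposition~\ref{stab} applies.

In case (a), we may assume that $n\geq3$ and $Q=\tQ$. The Maslov homomorphism vanishes on the lattice of some subtorus of dimension $k-1$. By Proposition~\ref{stab}, the stabilizers of this subtorus have dimension at most $\lfloor(n-1)/2\rfloor$. Lemma~\ref{toral}, with $d=n$, now gives $k-1\leq\lfloor(n-1)/2\rfloor+1$. For $S^n$ and $\CP^{n/2}$, equality holds for the torus generated by the geodesic flow and a maximal torus of isometries.
\end{proof}

\begin{coro}\label{homeo}
Under the hypothesis of Theorem~\ref{main}, some finite cover of $Q$ is homeomorphic to $\T^n$, $S^2\times\T^{n-2}$, $S^3\times\T^{n-3}$, $S^4$, $\CP^2$ or $S^5$.
\end{coro}

\begin{proof}
By Theorem~\ref{main}, some finite cover has one of these homotopy types. For $n\leq3$ the claim follows from geometrization. A closed smooth manifold homotopy equivalent to a torus, a sphere or $\CP^2$ is homeomorphic to it \cite{fq,kis}. The remaining cases are treated in Proposition~\ref{surgery}.
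\end{proof}

In complexity zero, these results remove the parity hypothesis from the theorem of Lee and Tolman.

\begin{coro}
If $n\geq4$ and the geodesic flow of a metric on $Q$ is toric integrable, then $S(T^*Q)$ is equivariantly contactomorphic to $S(T^*\T^n)$.
\end{coro}

\begin{proof}
Suppose that $\pi_1(Q)$ is finite. Theorem~\ref{main}, applied to a subtorus, shows that $Q$ falls under Theorem~\ref{rank}(a). Then $n\leq(n+3)/2$, which is false. So $\pi_1(Q)$ is infinite, and \cite[Theorem 1]{lt} applies.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, the cosphere bundle of $S^2\times S^2$ does not even admit an effective contact action of $\T^3$. If $n\geq6$ and $\pi_1(Q)$ is finite, then every torus of contactomorphisms of $S(T^*Q)$ has dimension at most $n-2$. This is sharp for each $n$, because the moment-angle manifold of an $(n-2)$-gon is a simply connected $n$-manifold with an effective $\T^{n-2}$-action \cite{bp}.
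\end{remark}

\begin{remark}
Theorem~\ref{main} determines homotopy types, and Corollary~\ref{homeo} determines homeomorphism types only after a finite cover. We do not decide whether exotic tori or fake lens spaces occur, and we do not classify the actions themselves.
\end{remark}

\section{Homogeneous torus actions}\label{actions}

This section introduces two invariants of a homogeneous action and collects the topological facts that we need.

Throughout, $T=\ft/\Lambda$ is a $k$-torus acting effectively and homogeneously on $X=T^*Q\smallsetminus Q$. Its moment map $\mu\colon X\to\ft^*$ is given by $\langle\mu,\eta\rangle=\alpha(\eta_X)$. By averaging, choose an invariant function $h\colon X\to(0,\infty)$ that is homogeneous of degree one, and identify $S(T^*Q)$ with $M=h^{-1}(1)$. The Hamiltonian flow $R_t$ of $h$ commutes with $T$ and preserves $\mu$. We write $\pi=\pi_1(Q)$ and $\tM=S(T^*\tQ)$.

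Projecting orbits to $Q$ defines a homomorphism $\rho\colon\Lambda\to\pi$ with central image. Let $r$ be the rank of $\rho(\Lambda)$, and set
\[
\bar\pi=\pi/\rho(\Lambda),\qquad G=\ft/\ker\rho\cong T'\times\R^r,
\]
where $T'$ is a torus of dimension $k-r$. The group $G$ acts properly on $T^*\tQ\smallsetminus\tQ$ and commutes with $\pi$. An element $\lambda\in\Lambda$ acts as the deck transformation $\rho(\lambda)$. In particular, when $\pi$ is finite we may replace $(Q,T)$ by $(\tQ,G)$.

Fix $x\in X$. Pulling back the vertical subspace at $gx$ by $g$ defines a map from $T$ to the Lagrangian Grassmannian of $T_xX$. The induced map on fundamental groups is the {\bf Maslov homomorphism} $m\colon\Lambda\to\Z$. It is independent of $x$ and compatible with coverings of $Q$. Weights and determinants below refer to an invariant compatible almost complex structure on $X$.

\begin{lemma}\label{maslov}
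\begin{itemize}
\item[(a)] If $m(\lambda)=0$, then $\rho(\lambda)$ preserves the orientation of $\tQ$.
\item[(b)] If a subtorus $H$ fixes $x$ and has weights $w_1,\dots,w_n$ on $T_xX$, then $m=\pm2\sum w_j$ on the lattice of $H$.
\item[(c)] If $m=0$ and $Q$ is orientable, then the stabilizer of each $x$ acts on $T_xX$ with determinant one.
\end{itemize}
\end{lemma}

\begin{proof}
A loop of Lagrangian subspaces is orientable exactly when its Maslov index is even. The index of a loop of unitary maps, applied to a fixed Lagrangian subspace, is twice the degree of the determinant. This proves (a) and (b).

For (c), the oriented vertical subspaces define a unit section $\sigma$ of $\bigwedge^n_\C TX$. Write $g_*\sigma_x=c(g,x)\sigma_{gx}$. Since $m=0$, we have $c=e^{if}$ for a unique continuous $f\colon T\times X\to\R$ with $f(1,x)=0$. By uniqueness, $f$ is an additive cocycle. On the stabilizer of $x$ it is thus a homomorphism from a compact group to $\R$, and so it vanishes.
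\end{proof}

\begin{lemma}\label{zero}
Assume that $k=n-1$ and $m=0$, and let $Z=M\cap\mu^{-1}(0)$. Then $T$ acts freely on $Z$, and $0$ is a regular value of $\mu|_M$. The quotient $Z/T$ is a finite, possibly empty, union of circles, each of which is a periodic orbit of the flow induced by $R_t$.
\end{lemma}

\begin{proof}
Let $x\in Z$ have stabilizer $H$ of dimension $c$. The radial vector and the tangent space to the orbit span an isotropic subspace of dimension $n-c$, which $H$ fixes pointwise. Hence $H$ acts faithfully on a complex subspace of dimension at most $c$. It is therefore a maximal torus of $U(c)$. Its weights sum to zero by Lemma~\ref{maslov}(b), so $c=0$ and $H$ is trivial.

Thus $\mu$ is a submersion at $x$, and by homogeneity so is $\mu|_M$. It follows that $Z/T$ is a closed one-manifold. The induced flow has no stationary points, since $\alpha$ vanishes on the $T$-orbits in $Z$ but not on the generator of $R_t$.
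\end{proof}

The next proof uses the description of complexity one quotients due to Karshon and Tolman \cite{kt}.

\begin{lemma}\label{free}
In the situation of Lemma~\ref{zero}, assume that $Q$ is orientable, $n\geq4$, and $Z\neq\emptyset$. Then $\bar\pi$ is a free group.
\end{lemma}

\begin{proof}
By the local normal form, an orbit in $X$ with stabilizer $H$ has a neighborhood modeled on $T\times_H(\fh^0\times V)$, where $V$ is a faithful complex representation of dimension $\dim H+1$. By Lemma~\ref{maslov}(c), $H$ is a maximal torus of $SU(V)$. In particular, all stabilizers are connected.

It follows that $\bar\pi$ acts freely on $\tM/G$, with quotient $M/T$. Moreover $\tM/G$ is simply connected, since $\tM$ is simply connected and $G$ is connected and acts properly. Hence $\pi_1(M/T)=\bar\pi$.

The moment map of $V$ and the product of the coordinates define a homeomorphism $V/H\to\fh^*\times\C$. So $\mu\colon X/T\to\ft^*$ is locally a projection with two-dimensional fibers. For small $\epsilon$, Lemma~\ref{zero} identifies the subset $\{|\mu|\leq\epsilon\}$ of $M/T$ with $(Z/T)\times D^k$. Let $N$ be the subset $\{|\mu|\geq\epsilon\}$. Rescaling identifies $M\smallsetminus Z$ with $\{|\mu|=1\}\subset X$, so
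\[
\mu/|\mu|\colon N\to S^{k-1}
\]
is a proper topological submersion that is a product near $\partial N$. It is therefore a fiber bundle \cite[Essay II]{kis}.

The fiber is a compact surface $\Sigma$ with nonempty boundary $Z/T$, and the bundle has a section in $\partial N$. Since $k\geq3$, the surface $\Sigma$ is connected and $\pi_1(N)=\pi_1(\Sigma)$ is free. Finally, $M/T$ is obtained from $N$ by attaching cells of dimension at least three.
\end{proof}

We will use three further results. The first is due to McCleary \cite{mc}; its use on cosphere bundles follows \cite{fls}.

\begin{theorem}[McCleary]\label{mccleary}
Let $Y$ be simply connected, with $H_*(Y;\Z)$ finitely generated. If the numbers $\dim H_j(\Omega Y;\F_p)$ are bounded, then the ring $H^*(Y;\F_p)$ is generated by one element.
\end{theorem}

If the conclusion holds for all primes $p$, then it holds over every field.

\begin{lemma}\label{toral}
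Let $Y$ be simply connected, and suppose that $H^*(Y;\Q)$ is generated by one element and has top degree $d$. Let $N$ be a closed manifold homotopy equivalent to an $S^{n-1}$-bundle over $Y$, where $n\geq3$. If a torus $S$ acts smoothly on $N$ with stabilizers of dimension at most $c$, then
\[
\dim S\leq c+\epsilon(d)+\epsilon(n-1),
\]
where $\epsilon(j)$ is $1$ for $j$ odd and $0$ for $j$ even.
\end{lemma}

\begin{proof}
The number $\dim\pi_{\rm odd}\otimes\Q-\dim\pi_{\rm even}\otimes\Q$ is additive in fibrations. It equals $\epsilon(d)$ for $Y$, and hence $\epsilon(d)+\epsilon(n-1)$ for $N$. By the theorem of Allday and Halperin \cite{ah}, this number bounds the dimension of any torus acting on $N$ with finite stabilizers. There are finitely many stabilizers in $S$, so a generic subtorus of codimension $c$ acts in this way.
\end{proof}

The last result is classical. It follows from the Gysin sequence and a comparison of first $k$-invariants; see \cite{br} for periodic cohomology.

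\begin{lemma}\label{spaceform}
Let a nontrivial finite group $\Gamma$ act freely on a manifold $Y\simeq S^d$, where $d\geq2$. If $d$ is even, then $\Gamma=\Z_2$, it acts nontrivially on $H_d(Y;\Z)$, and $Y/\Gamma\simeq\RP^d$. If $d$ is odd, then the cohomology of $\Gamma$ has period dividing $d+1$. If moreover $\Gamma$ is abelian, then it is cyclic and $Y/\Gamma$ is homotopy equivalent to a lens space.
\end{lemma}

\section{Sheaf kernels}

In this section we quantize the action of $\ft$ and determine when the result descends to $T$.

For a manifold $Y$, let $\Sh(Y)$ be the stable $\infty$-category of sheaves with values in spectra, or in complexes over a field $\Bbbk$. Write $\one_A$ for the constant sheaf on $A\subset Y$. We use the microlocal theory of \cite{ks}; for spectra, see \cite[\S2]{jt}, \cite[\S\S2--3]{ku} and \cite{vo}. By the microsupport we always mean its part outside the zero section. We need the following known facts.

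\smallskip
\noindent{\bf Microstalks} (\cite[\S7.5]{ks}, \cite{gu,jt}).
Suppose that the microsupport of $F$ lies in a conic Lagrangian submanifold $L$. A {\bf test function} at $(u,\zeta)\in L$ is a function $\varphi$ such that $\varphi(u)=0$ and the graph of $d\varphi$ meets $L$ transversally at $(u,\zeta)$. The associated microstalk is
\[
F\langle\varphi\rangle=(\Gamma_{\{\varphi\geq0\}}F)_u .
\]
For a smooth path of test functions $\varphi_s$ at points $(u_s,\zeta_s)$, the restriction of $\Gamma_{\{\varphi\geq0\}}(F\boxtimes\one)$ to the curve $\{(u_s,s)\}$ is locally constant, with stalks $F\langle\varphi_s\rangle$. Arbitrary microstalks at the two ends of a path in $L$ agree up to a shift given by the Maslov index. The sheaf is {\bf simple} if its microstalks are shifts of $\one$. Under a proper direct image or a noncharacteristic inverse image that is transverse to $L$, each microstalk of the image is the sum of shifts of the microstalks at the corresponding points of $L$.

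\smallskip
\noindent{\bf Quantization} (\cite[Theorem 3.7 and Remark 3.9]{gks}, \cite[\S3.2]{ku}).
Kernels $K\in\Sh(Y\times Y\times P)$ are the same as colimit-preserving $\Sh(P)$-linear endofunctors $F\mapsto K\circ F$ of $\Sh(Y\times P)$. Let $P$ be a vector space, and let $(\phi_u)_{u\in P}$ be a smooth family of diffeomorphisms of $T^*Y\smallsetminus Y$ that preserve $\alpha$, with $\phi_0=\id$. There is a unique kernel $K$ with $K_0=\id$ whose microsupport is
\begin{equation}\label{graph}
\big\{\big(\phi_u(y),-y,(u,-\beta(u,y))\big)\big\},
\qquad\text{where}\quad \beta(u,y)(v)=\alpha\big(\partial_v\phi_u(y)\big).
\end{equation}
It is invertible and simple, and $K_u$ moves microsupports by $\phi_u$. The construction respects composition and change of coefficients. The kernel is locally bounded below, and over a field it is locally bounded. If $\cL$ is a local system on $Y$, then $K\circ\cL$ is locally constant, so $K_u\circ\cL\simeq\cL$ canonically. If the family is lifted to $\tQ$ from $Q$, then the support of $K_u$ lies within a bounded distance of the diagonal, locally uniformly in $u$.

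\smallskip
\noindent{\bf Wrapping} (\cite{ku}).
Work over $\Bbbk$, and let $\ell$ be the left adjoint to the inclusion of local systems in $\Sh(Y)$. For a point $q$, the sheaf $\ell\one_q$ is a shift of the free local system $\cP$, whose stalk is $C_*(\Omega Y;\Bbbk)$. Let $K^h$ quantize the flow $R_t$, and put $F_t=K^h_t\circ F$. Since $h>0$, there are continuation maps $F_t\to F_{t'}$ for $t\leq t'$, and
\begin{equation}\label{wrap}
\operatorname*{colim}_{t\to\infty}F_t\simeq\ell F .
\end{equation}
Indeed, the continuation maps of the colimit $F_\infty$ are all equivalences. So $K^h\circ F_\infty$ is constant in $t$, which forces the microsupport of $F_\infty$ to be empty. On the other hand, $\Hom(F_t,\cL)$ is constant in $t$ for every local system $\cL$.

\smallskip
The following observation takes care of all questions of coherence.

\begin{lemma}\label{rigid}
Let $\cG(P)$ be the space of pairs consisting of an invertible kernel $K\in\Sh(Y\times Y\times P)$ and an equivalence $K\circ\one_{Y\times P}\simeq\one_{Y\times P}$. Then $\cG(P)$ is a discrete group, its elements are determined by the isomorphism classes of their kernels, and $P\mapsto\cG(P)$ is a sheaf.
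\end{lemma}

\begin{proof}
For the first two claims, it suffices to show that $\operatorname{End}(K)\to\operatorname{End}(K\circ\one)$ is an equivalence. Since $K$ is invertible, we may take $K=\id=i_*\one$, where $i$ is the diagonal embedding of $Y\times P$. The claim then holds because $i_*$ is fully faithful and $(i_*F)\circ\one=F$. The last assertion holds because sheaves and their equivalences glue.
\end{proof}

Let $K$ and $\tK$ quantize the actions of $\ft$ on $X$ and on $T^*\tQ\smallsetminus\tQ$.

\begin{prop}\label{loops}
\begin{itemize}
\item[(a)] If $\pi$ is infinite, then $m=0$. For every $\lambda\in\Lambda$, we have $K_\lambda\simeq\id$, and $\tK_\lambda$ is the kernel of the deck transformation $\rho(\lambda)$.
\item[(b)] If $Q$ is simply connected, $n\geq3$, and $m(\lambda)=0$, then $K_\lambda\simeq\id$.
\item[(c)] If $m\neq0$, then $\tQ$ is compact and its cohomology ring over every field is generated by one element.
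\end{itemize}
\end{prop}

\begin{proof}
A kernel that is supported on the graph of a diffeomorphism and preserves $\one$ is the constant sheaf on that graph. So to identify the kernels it is enough to find their supports.

Assume that $\pi$ is infinite, and let $q\in\tQ$. The sheaf $\tK_\lambda\circ\one_q$ has compact support, and it is locally constant on the connected, unbounded set $\tQ\smallsetminus\{\rho(\lambda)q\}$. Hence it vanishes there, which identifies $\tK_\lambda$. By uniqueness, $K$ is the direct image of the sheaf that $\tK$ induces on $(\tQ\times\tQ)/\pi\times\ft$, so $K_\lambda\simeq\id$. The microstalk of $K_\lambda\circ\one_q$ is that of $\one_q$ shifted by $\pm m(\lambda)$. Therefore $m(\lambda)=0$, and (a) is proved.

For the rest, we may assume that $Q$ is simply connected and $n\geq3$. Work over a field $\Bbbk$, and let $F=K_\lambda\circ\one_q$. Since $K_\lambda$ is an equivalence that fixes local systems,
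\begin{equation}\label{same}
\Gamma(Q;F)\simeq\Bbbk\qquad\text{and}\qquad \ell F\simeq\ell\one_q .
\end{equation}
On the simply connected set $Q\smallsetminus q$, the sheaf $F$ is locally constant, with bounded stalk $V$. The fiber of $F_q\to V$ is the microstalk $\Bbbk[e]$, where $e=\pm m(\lambda)$. Thus the cohomology sheaves $\mathcal H^j(F)$ are constant, with exactly one exception. Either $\mathcal H^{-e}(F)$ is the sum of a constant sheaf and $\one_q$, or $\mathcal H^{-e-1}(F)$ is the sum of a constant sheaf and $\one_{Q\smallsetminus q}$.

In both cases $F$ is an iterated extension of one copy of $\one_q[e]$ and a bounded collection of shifted constant sheaves. Apply $\ell$, which fixes the latter. By \eqref{same}, $H_j(\Omega Q;\Bbbk)\cong H_{j+e}(\Omega Q;\Bbbk)$ for large $j$. If $e\neq0$, these Betti numbers are bounded, and (c) follows from Theorem~\ref{mccleary}.

Now let $e=0$, and suppose that $V\neq0$. Let $a\leq b$ be the extreme degrees of $H^*(V)$. If $a\leq-2$, then the lowest cohomology sheaf of $F$ is the constant sheaf $\mathcal H^a(F)$. This gives $H^a(Q;F)\neq0$, contrary to \eqref{same}. So $b\geq-1$. In the hypercohomology spectral sequence, the group $H^n(Q;\mathcal H^b(F))$ is nonzero and has total degree $n+b\geq2$. The only possible cohomology sheaf above degree $b$ is a skyscraper in degree zero, whose differentials land in total degree one. Hence $H^{n+b}(Q;F)\neq0$, again contrary to \eqref{same}.

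So $K_\lambda$ is supported on the diagonal over every field. A bounded below spectrum with no homology over any field is zero. Hence the same holds over the sphere spectrum, and (b) follows.
\end{proof}

\section{Isotropy weights}

By Lemma~\ref{maslov}(b), the weights of a stabilizer sum to zero when $m=0$. In this section we show that on a cosphere bundle they do so along each line separately.

The first step is an equivariant counterpart of the relation between sheaves of spectra and the $J$-homomorphism studied by Jin and Treumann \cite{jt,ji}. Equivariance is meant in the homotopy coherent (Borel) sense. Let $p$ be an odd prime, let $A=\Z_p$, and write $U'$ for the sum of the nontrivial isotypic components of a real representation $U$.

\begin{lemma}\label{equiv}
Let $P$ be the product of an invariant ball in a representation $W$ of $A$ and a circle with trivial action. Let $F$ be an $A$-equivariant sheaf of spectra on $P$ that is simple along its microsupport $L$, a conic Lagrangian submanifold. If $\gamma$ is a loop in $L$ fixed pointwise by $A$, then the Maslov index of the loop of Lagrangian subspaces $(T_{\gamma(s)}L)'\subset T^*W'$ is divisible by $p$.
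\end{lemma}

\begin{proof}
Let $E$ be a shifted sphere spectrum with an action of $A$. The mod $p$ cohomology of its homotopy orbits is free over $H^*(BA;\F_p)$ on a Thom class $\tau$. Define $\delta(E)\in\F_p$ by
\[
P^1\tau=\delta(E)\,t^{p-1}\tau,
\]
where $P^1$ is the Steenrod power and $t\in H^2(BA;\F_p)$ is nonzero. For the sphere of a nontrivial complex character, $\delta=1$. By the Cartan formula,
\begin{equation}\label{cartan}
\delta(E\wedge S^{-U})=\delta(E)-\tfrac12\dim U'.
\end{equation}
For an invariant test function $\varphi$ at a point of $\gamma$, put $\delta(\varphi)=\delta(F\langle\varphi\rangle)$. This number is constant along paths of invariant test functions, because the local system of microstalks is then equivariant.

Fix a point of $\gamma$, and let $D$ be the projection to $TP$ of the tangent space $TL$ at that point. Using the linear coordinates on $P$, define a quadratic form on $D$ by
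\[
B_\varphi(v)=\operatorname{Hess}\varphi(v,v)-\zeta(v),\qquad (v,\zeta)\in TL .
\]
The graph of $d\varphi$ is transverse to $L$ exactly when $B_\varphi$ is nondegenerate. The invariant functions with the prescribed one-jet form an affine space, which $\varphi\mapsto B_\varphi$ maps onto the space of invariant forms. In particular, invariant test functions exist. Let $\iota(\varphi)$ be the index of $B_\varphi$ on $D'$. We claim that two invariant test functions $\varphi_0,\varphi_1$ at the same point satisfy
\begin{equation}\label{jump}
2\delta(\varphi_0)+\iota(\varphi_0)\equiv2\delta(\varphi_1)+\iota(\varphi_1)\pmod p .
\end{equation}

Let $B$ be a nondegenerate invariant form on a representation $U$, with negative subspace $U^-$. There is an equivariant equivalence
\begin{equation}\label{ts}
(F\boxtimes\one_U)\langle\varphi+B\rangle\simeq F\langle\varphi\rangle\wedge S^{-U^-}.
\end{equation}
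For positive $B$ it is restriction to $P\times0$. For negative $B$ it is the natural map from sections supported on $\{\varphi\geq0\}\times0$. The general case combines the two.

Apply this with $U=D$ to the test functions $\varphi_0+B_{\varphi_1}/2$ and $\varphi_1+B_{\varphi_0}/2$. Their forms on $D\oplus D$ are $B_{\varphi_0}\oplus B_{\varphi_1}$ and $B_{\varphi_1}\oplus B_{\varphi_0}$. Rotating one summand into the other joins these forms through nondegenerate invariant forms. The two functions are therefore joined through invariant test functions, and \eqref{jump} follows from \eqref{cartan} and \eqref{ts}.

Finally, cut $\gamma$ into arcs, each carrying a path of invariant test functions. The sum of the jumps of $\iota$ at the endpoints is, up to sign, the Maslov index of $(T_{\gamma(s)}L)'$; this is the usual \v{C}ech description of the Maslov class. The jumps of $\delta$ sum to zero, since $\delta$ is constant on each arc. So \eqref{jump} proves the lemma.
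\end{proof}

\begin{theorem}\label{weights}
Let $H\subset T$ be a subtorus that fixes $x\in X$, and suppose that $m$ vanishes on the lattice of $H$. Then, for each line through the origin in $\fh^*$, the weights of $H$ on $T_xX$ that lie in that line sum to zero.
\end{theorem}

\begin{proof}
Let $w_1,\dots,w_n$ be the weights. One of them is zero, since $H$ fixes the radial vector. So for $n=2$ the claim is Lemma~\ref{maslov}(b). Let $n\geq3$, and replace $Q$ by $\tQ$ if $\pi$ is finite. We use sheaves of spectra.

Fix $\lambda$ in the lattice of $H$, and put $g_s=\exp(s\lambda)$ for $s\in S^1=\R/\Z$. Let $A\subset H$ have odd prime order $p$. We will show that
\begin{equation}\label{cong}
\sum_{j\,:\,w_j|_A\text{ nontrivial}}w_j(\lambda)\equiv0\pmod p .
\end{equation}

\emph{Step 1: an equivariant sheaf.}
By the Mostow--Palais theorem, some finite-dimensional $H$-invariant space of functions embeds $M$. Add the constants and extend these functions homogeneously of degree one to $X$. We obtain a representation $W$ such that evaluation $X\to W^*\smallsetminus0$ induces an embedding of $M$ in the sphere of rays of $W^*$. Let $\psi_z$ be the time-one Hamiltonian flow of $z\in W$, and put
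\[
\phi_{z,s}=\psi_z\circ g_s .
\]
Then $a\phi_{z,s}a^{-1}=\phi_{az,s}$ for all $a\in A$.

By Proposition~\ref{loops} and Lemma~\ref{rigid}, the quantization of this family over $W\times\R$ descends to an element $\mathcal K\in\cG(W\times S^1)$. In the same way we obtain a homomorphism $A\to\cG(\mathrm{pt})$, that is, a coherent action of $A$ on the pair $(\Sh(Q),\one_Q)$.

Let $P\subset W\times S^1$ be the product of a small invariant ball and $S^1$. The group $A$ acts on $P$, and hence diagonally on $\Sh(Q\times P)=\Sh(Q)\otimes\Sh(P)$. This action is compatible with the $\Sh(P)$-module structure and fixes $\one$. So $A$ acts by conjugation on kernels and on $\cG(P)$. By uniqueness of quantization, it fixes the element $\mathcal K$. Since $\cG(P)$ is discrete, $\mathcal K$ is a homotopy fixed point. Consequently the relative mapping object
\[
F=\underline{\Hom}_{P}(\id,\mathcal K)=\pr_*i^!\mathcal K\in\Sh(P)
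\]
is an $A$-equivariant sheaf. Here $i\colon Q\times P\to Q\times Q\times P$ is the diagonal.

\emph{Step 2: its microsupport.}
The $W^*$-component of the covector $\beta$ in \eqref{graph} is
\begin{equation}\label{beta}
z'\longmapsto\int_0^1z'\big(\psi_{tz}(g_sy)\big)\,dt .
\end{equation}
At $z=0$ this is evaluation at $g_sy$. Hence, if the ball is small enough, $y\mapsto\beta(u,y)$ is a nowhere zero embedding for each $u\in P$. Moreover, the Hamiltonian vector fields of the elements of $W$ span each tangent space of $X$. So we may also assume that $(u,y)\mapsto(\phi_u(y),y)$ is a submersion.

It follows that $i$ is noncharacteristic for $\mathcal K$, and that both $i^!$ and $\pr_*$ are transverse. Thus $F$ is simple along the embedded Lagrangian
\[
L=\{(u,-\beta(u,y))\mid\phi_u(y)=y\}.
\]
The points with $u=(0,s)$ and $y=x$ form a loop $\gamma$ in $L$ that is fixed pointwise by $A$.

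\emph{Step 3: the index.}
Let $V=(T_xX)'$, and let $J\colon W'\to V$ be the surjection that sends $z$ to its Hamiltonian vector at $x$. Linearizing the equation $\phi_u(y)=y$ and the formula \eqref{beta}, we find
\[
(T_{\gamma(s)}L)'=\Big\{(z,\zeta)\ \Big|\ Jz=v-g_sv\ \text{ and }\ \zeta(z')=-\tfrac12\,dz'_x(v+g_sv)\ \text{ for some }v\in V\Big\}.
\]
Split $W'=\ker J\oplus V$. This subspace is then the sum of the constant Lagrangian $\ker J\subset T^*\ker J$ and the image of the graph of $g_s|_V$ under the map
\[
\overline V\oplus V\to T^*V,\qquad(v_0,v_1)\mapsto\big(v_0-v_1,\ \pm\tfrac12\,d\alpha(\,\cdot\,,v_0+v_1)\big).
\]
This map is an isomorphism, is independent of $s$, and is symplectic up to sign. So the Maslov index of our loop is $\pm2\deg\det(g_s|_V)$. Lemma~\ref{equiv} now gives \eqref{cong}.

\emph{Step 4: conclusion.}
Let $S\subset H$ be a nontrivial subtorus. Choose $\eta$ in its lattice such that $w_j(\eta)\neq0$ whenever $w_j|_S$ is nontrivial, and let $A$ be generated by $\exp(\eta/p)$. For large $p$, a weight is nontrivial on $A$ exactly when it is nontrivial on $S$. Since $p$ and $\lambda$ are arbitrary, \eqref{cong} shows that the weights that are nontrivial on $S$ sum to zero. This also holds, vacuously, when $S$ is trivial. The sum of all the weights is zero, so the weights that are trivial on $S$ sum to zero as well. Now take $S$ to be the identity component of the kernel of a given nonzero weight.
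\end{proof}

\begin{prop}\label{stab}
If $m=0$, then every stabilizer has dimension at most $\min\{n-k,(n-1)/2\}$.
\end{prop}

\begin{proof}
Let $H$ be the identity component of the stabilizer of $x$, and let $c=\dim H$. Since the action is effective, the weights span $\fh^*$. By Theorem~\ref{weights}, at least $2c$ of them are nonzero. The fixed subspace of $T_xX$ is symplectic. It contains the radial vector, and it contains the tangent space to the orbit, which is isotropic of dimension $k-c$. Hence $2c\leq n-1$ and $2c\leq n-(k-c)$.
\end{proof}

\section{Cosphere bundles with an action of complexity one}

In this section $k=n-1$. We first average a skyscraper sheaf over $G$, so that its wrapping is governed by the periodic flow on $Z/T$. This is in the spirit of Teleman's proposed relation between torus actions on Fukaya categories and symplectic reduction \cite{te}. In the first two propositions we assume that
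\begin{equation}\tag{$*$}\label{star}
m=0,\ \text{ and either $\pi$ is infinite, or $\pi$ is trivial and $n\geq3$.}
\end{equation}

\begin{prop}\label{growth}
Assume \eqref{star}. Then
\begin{itemize}
\item[(a)] $\bar\pi$ has a cyclic subgroup of finite index;
\item[(b)] over each field, the numbers $\dim H_j(\Omega\tQ;\Bbbk)$ are bounded for large $j$;
\item[(c)] if $\bar\pi$ is infinite or $Z$ is empty, then $\tQ$ is contractible.
\end{itemize}
\end{prop}

\begin{proof}
Work over a field $\Bbbk$. By Proposition~\ref{loops} and Lemma~\ref{rigid}, $\tK$ descends to an element $K^G\in\cG(G)$. Let $q\in\tQ$ lie over a regular value of the projection $Z\to Q$. Since $\dim Z=n$, the set $I$ of zeros of $\mu$ in the fiber of $\tM$ over $q$ is finite. Define
\[
E=\pr_!(K^G\circ\one_q),\qquad \pr\colon\tQ\times G\to\tQ .
\]
The sheaf $K^G\circ\one_q$ is invariant under $\rho(\Lambda)$, which is cocompact in $G$ and acts properly on $\tQ$. Hence $\pr$ is proper on its support. Also, $E$ is bounded and $\rho(\Lambda)$-invariant, and its support is compact modulo $\rho(\Lambda)$. By \eqref{graph}, the microsupport of $E$ lies in the cone over $G\cdot I$.

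\emph{Step 1: $\ell E$ is a nonzero finite sum of shifts of $\cP$.}
Write $G=G_1\times\dots\times G_k$, where each factor is a line or a circle. Then $E=\Phi_1\cdots\Phi_k\one_q$, where $\Phi_iF=\pr_!(K^{G_i}\circ F)$. For a local system $\cL$,
\[
\Hom(\Phi_iF,\cL)=\Hom\big(F,\pr_*((K^{G_i})^{-1}\circ\cL)\big)[1],
\]
and $(K^{G_i})^{-1}\circ\cL$ is a local system on $\tQ\times G_i$ that restricts to $\cL$.

If $G_i$ is a line, it follows that $\ell\Phi_iF=\ell F[-1]$. If $G_i$ is a circle, the monodromy is a natural automorphism $\theta$ of the identity functor on local systems, and $\ell\Phi_iF$ is the fiber of $1-\theta$ on $\ell F$. Since $\tQ$ is simply connected, $\theta_\cP$ is a scalar. It equals $1$, because $\theta_\one=1$ and there is a nonzero map $\cP\to\one$. So if $\ell F$ is a finite sum of shifts of $\cP$, then $\ell\Phi_iF=\ell F\oplus\ell F[-1]$. The claim follows by induction.

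\emph{Step 2: chords.}
For $a\in\pi$, call $(y,g,t)\in I\times G\times[0,\infty)$ a {\bf chord} to $aq$ if $R_t(gy)$ lies over $aq$. By Lemma~\ref{zero}, $(g,t)\mapsto R_t(gy)$ is a local diffeomorphism to the zero set of $\mu$ in $\tM$. By the choice of $q$, both the direct image along $G$ and the subsequent restriction of $K^h\circ E$ to $\{aq\}\times\R$ are therefore transverse. The restriction is noncharacteristic because $h>0$.

So the stalk $(E_t)_{aq}$ changes only at the times of chords, which form a discrete set. Each chord contributes a one-dimensional summand to the cone of the continuation map across its time. Call the homological degree of this summand the degree of the chord. By \eqref{wrap},
\begin{equation}\label{morse}
\dim H_j\big((\ell E)_{aq}\big)\leq\dim H_j(E_{aq})+\#\{\text{chords to $aq$ of degree $j$}\}.
\end{equation}
All of this is invariant under $\rho(\Lambda)$. We count chords modulo $\rho(\Lambda)$, so that each has a class in $\bar\pi$. The first term on the right of \eqref{morse} vanishes for all but finitely many classes, and it vanishes for every class when $j$ is large.

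\emph{Step 3: periodicity.}
Let $y\in I$. By Lemma~\ref{zero}, $R_\tau(y)=cg_0y$ for some $\tau>0$, $c\in\pi$ and $g_0\in G$. The operation
\[
(y,g,t)\longmapsto(y,gg_0^{-1},t+\tau)
\]
takes chords to chords and multiplies their classes by $c$. Modulo $\rho(\Lambda)$, only finitely many chords from $y$ have $t<\tau$. Hence the chords fall into a finite number $N$ of sequences, each obtained by iterating such an operation.

The classes in a sequence lie in one coset of a cyclic subgroup of $\bar\pi$. The degrees form an arithmetic progression. Indeed, the Lagrangian swept out by the cones over $R_t(Gy)$ covers a Lagrangian in $T^*(Q\times\R/\tau\Z)$. Consecutive chords are joined by lifts of one fixed loop in the latter, so their degrees differ by its Maslov index.

By Step 1, every stalk of $\ell E$ is nonzero. So \eqref{morse} shows that all but finitely many classes contain a chord. Thus $\bar\pi$ is a finite union of cosets of cyclic subgroups. By Neumann's lemma \cite{ne}, one of these subgroups has finite index. This proves (a).

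For large $j$ there are at most $N$ chords of degree $j$ in all classes together. Step 1 and \eqref{morse} then give (b).

Under either hypothesis of (c), for each large $j$ some class contains no chord of degree $j$. So $H_j(\Omega\tQ;\Bbbk)=0$ for large $j$. Since $\tQ$ is finite-dimensional, the top corner of the Serre spectral sequence of the path fibration survives. Hence $\tQ$ is acyclic over every field, and so it is contractible.
\end{proof}

\begin{prop}\label{cover}
Assume \eqref{star}. If $\bar\pi$ is infinite, then $Q$ is homotopy equivalent to a flat manifold with first Betti number at least $n-1$. If $\bar\pi$ is finite, then $d=n-r$ is $2$ or $3$, and $\tQ\simeq S^d$.
\end{prop}

\begin{proof}
Assume first that $\bar\pi$ is infinite. By Proposition~\ref{growth}, $Q$ is aspherical, and $\pi$ has a subgroup of finite index generated by the central subgroup $\rho(\Lambda)$ and one further element. This subgroup is abelian of rank $r+1$. So $r=n-1$, and $\pi$ is torsion-free and virtually $\Z^n$. It is therefore the fundamental group of a closed flat $n$-manifold. The first Betti number of a flat manifold is the rank of the center of its fundamental group, which here is at least $n-1$.

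Now assume that $\bar\pi$ is finite. Then $n\geq3$, since no closed surface has infinite, virtually cyclic fundamental group. The factor $\R^r$ of $G$ acts freely and properly on $\tM$. The quotient
\[
M'=\tM/\R^r
\]
is a closed, simply connected manifold of dimension $n-1+d$, and it is homotopy equivalent to $\tM$.

We claim that $H_*(\tQ;\Z)$ is finitely generated, that its top nonzero group is $H_d=\Z$, and that $H_{d-1}=0$. If $r=0$, this is Poincar\'e duality for $\tQ$. If $r>0$, then $\tQ$ is open, so its cosphere bundle has a section and
\[
H_j(M';\Z)=H_j(\tQ;\Z)\oplus H_{j-n+1}(\tQ;\Z).
\]
The claim then follows from duality for $M'$. Since $r\leq n-1$, the claim also gives $d\geq2$.

By Proposition~\ref{growth}(b) and Theorem~\ref{mccleary}, $H^*(\tQ;\Q)$ is generated by one element. The torus $T'$ has dimension $d-1$. By Proposition~\ref{stab}, it acts on $M'$ with stabilizers of dimension at most one. Lemma~\ref{toral} gives $d-1\leq2+\epsilon(d)$, and so $d\leq3$. By the claim, $\tQ$ has the integral homology of $S^d$. Hence $\tQ\simeq S^d$.
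\end{proof}

\begin{prop}\label{products}
If $\pi$ is infinite and $\bar\pi$ is finite, then $Q$ is homotopy equivalent to a manifold in Theorem~\ref{main}(ii).
\end{prop}

\begin{proof}
By Proposition~\ref{loops}, condition \eqref{star} holds. If $n=3$, then $\pi$ is virtually $\Z$ by Proposition~\ref{cover}. So $Q$ is homotopy equivalent to $S^2\times S^1$, $S^2\widetilde\times S^1$, $\RP^2\times S^1$ or $\RP^3\#\RP^3$ \cite[Theorem 4.4]{wa}. The last is excluded, because $\pi$ has infinite center.

Let $n\geq4$, and let $\pi^+\subset\pi$ be the orientation-preserving subgroup. It contains $\rho(\Lambda)$ by Lemma~\ref{maslov}(a), so the action of $T$ lifts to the cosphere bundle of $\tQ/\pi^+$. By Proposition~\ref{growth}(c), $Z\neq\emptyset$. Lemma~\ref{free} shows that the finite group $\pi^+/\rho(\Lambda)$ is free, and hence trivial. Thus $\pi^+=\rho(\Lambda)$ is central of index at most two, and $\pi$ is abelian. Since $G$ is connected, $\pi^+$ acts trivially on the homology of $\tM$, and hence on that of $\tQ$.

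We next show that $Q$ is orientable if $d=3$. Suppose that $\tau\in\pi\smallsetminus\pi^+$. It acts on $M'$, commutes with the two-torus $T'$, and induces an involution on cohomology. The ring $H^*(M';\Q)$ has a basis $1,x,y,xy$, where $x\in H^3$ comes from $\tQ$ and $y\in H^{n-1}$ restricts to a generator on the fibers. Since $\tau$ reverses the orientation of the fibers, we may choose $y$ with $\tau^*y=-y$. Since $\tau$ preserves $\alpha$ and commutes with $\R^r$, it preserves the orientation of $M'$. So $\tau^*x=-x$.

In the Serre spectral sequence for $H^*_{T'}(M';\Q)$, the map $\tau$ acts trivially on the bottom row. So no nonzero differential of $x$ or $y$ lands there. The only remaining possibility is $dy=cx$ with $c\in H^{n-3}(BT';\Q)$, where $n\geq5$ is odd. In that case $y^2=0$ for degree reasons, so $2cxy=0$ and $c=0$. The spectral sequence therefore degenerates. By Borel's localization theorem \cite{ap}, $T'$ has a fixed point in $M'$. This contradicts Proposition~\ref{stab}.

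If $d=2$, then $\pi^+$ is torsion-free by Lemma~\ref{spaceform}. We conclude that $\pi=\Z^j\times\pi'$, where $j\geq1$ and $\Z^j\subset\rho(\Lambda)$, and that one of the following holds:
\begin{itemize}
\item $d=3$ and $\pi'$ is finite abelian;
\item $d=2$ and $\pi'$ is trivial, $\Z_2$ or $\Z$.
\end{itemize}
Let $Q'=\tQ/\pi'$. If $\pi'$ is finite, Lemma~\ref{spaceform} shows that $Q'$ is homotopy equivalent to a lens space, $S^2$ or $\RP^2$. If $\pi'=\Z$, then $Q'$ is homotopy equivalent to the mapping torus of a self-equivalence of $S^2$, that is, to $S^2\times S^1$ or $S^2\widetilde\times S^1$.

Since $Q'$ is open, the covering $Q'\to Q$ lifts to a map $\sigma\colon Q'\to M$. Choose a homomorphism $\T^j\to T$ whose composition with $\rho$ induces the inclusion $\Z^j\subset\pi$. The composite
\begin{equation}\label{split}
\T^j\times Q'\xrightarrow{\ (g,y)\,\mapsto\,g\cdot\sigma(y)\ }M\longrightarrow Q
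\end{equation}
induces isomorphisms on all homotopy groups. So it is a homotopy equivalence.
\end{proof}

\begin{prop}\label{low}
Assume that $n$ is $4$ or $5$, that $\tQ$ is compact, and that its cohomology over every field is generated by one element. Then $Q$ is homotopy equivalent to $S^4$, $\RP^4$, $\CP^2$ or a five-dimensional lens space.
\end{prop}

\begin{proof}
If $n=4$, then the second Betti number of $\tQ$ is at most one. So $\tQ\simeq S^4$ or $\tQ\simeq\CP^2$. In the first case, apply Lemma~\ref{spaceform}. In the second, $\pi$ is trivial by the Lefschetz fixed point theorem.

If $n=5$, then $\tQ\simeq S^5$. The Maslov homomorphism vanishes on the lattice of some three-dimensional subtorus of $G$. By Lemma~\ref{toral}, this subtorus contains a two-torus $H$ with a fixed point in $\tM$. By Theorem~\ref{weights}, four of the five weights of $H$ at any such point are nonzero. So $\tM^H$ is a union of circles. Its total Betti number is at most that of $\tM$ \cite{ap}, which is four. Hence there are at most two circles.

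Since $\pi$ acts freely on $\tM^H$, it has a cyclic subgroup $C$ of index at most two. Conjugation by an element of $\pi$ acts on $C$ as multiplication by some $a$ with $a^2\equiv1$ modulo $|C|$. It acts on $H^6(C;\Z)\cong\Z_{|C|}$ as multiplication by $a^3$. The cohomological period of $\pi$ divides six, so the restriction $H^6(\pi;\Z)\to H^6(C;\Z)$ is onto. Therefore $a^3\equiv1$, and so $a\equiv1$. Thus $\pi$ is abelian, and Lemma~\ref{spaceform} applies.
\end{proof}

\begin{prop}\label{surgery}
If $n\geq4$, $\pi$ is infinite and $\bar\pi$ is finite, then some finite cover of $Q$ is homeomorphic to $\T^r\times S^d$.
\end{prop}

\begin{proof}
After passing to finite covers of $Q$ and $T$, we may assume that $\pi=\rho(\Lambda)=\Z^r$. Then \eqref{split} gives a homotopy equivalence $\T^r\times S^d\to Q$. The action identifies the pullback of $TX\cong TQ\otimes\C$ with a bundle pulled back from $S^d$. Since $d\leq3$, the Pontryagin classes of $Q$ vanish. Hence the normal invariant of the inverse equivalence is a torsion element of $[\T^r\times S^d,\mathrm{G/Top}]$.

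Stably, $\T^r\times S^d$ is a wedge of spheres. The covering given by multiplication by $N$ on $\T^r$ has degree $N^j$ on the summands that involve $j$ circles. So, after a further cover, the normal invariant is pulled back from $\pi_d(\mathrm{G/Top})\cong L_d(\Z)$.

We now use Shaneson's splitting \cite{sh}. It shows that the product with $\T^r$ embeds $L_d(\Z)$ in $L_n(\Z[\Z^r])$. Our surgery obstruction is zero, so the normal invariant vanishes. The splitting also writes $L_{n+1}(\Z[\Z^r])$ as a sum of groups $L_{d+1+j}(\Z)\cong\pi_{d+1+j}(\mathrm{G/Top})$. These are realized by normal maps over $\T^r\times S^d\times[0,1]$ relative to the boundary. Hence $L_{n+1}(\Z[\Z^r])$ acts trivially on the structure set. The Whitehead group of $\Z^r$ vanishes, so the topological surgery sequence \cite{kis} gives the required homeomorphism. The sequence is also valid for $n=4$, because $\Z^r$ is a good group \cite{fq}.
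\end{proof}

\end{document}
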